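\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Friedmann's world period as an upper bound for inhomogeneous closed universes with stiff matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An adiabatic estimate for a homogeneous closed universe of stiff matter has been reported to reproduce Friedmann's world period for dust. We prove that the two kinds of matter are related by an inequality, which needs neither homogeneity nor slow variation. Consider a spherically symmetric closed universe containing stiff fluid, null dust, scalar fields with a bounded non-negative potential, and a non-negative cosmological constant. If one Cauchy surface lies below the Nariai threshold, no observer lives longer than Friedmann's period, evaluated at the largest mass on that surface. Without vacuum energy the bound is $\pi\max(2m)$, which improves Burnett's $6\max(2m)$. The proof uses only the radial components of the stress tensor, and under these hypotheses the bound is optimal.
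\end{abstract}

\maketitle

{\bf Introduction}: Friedmann showed in 1922 that a closed universe of dust can expand from zero radius, turn around and collapse again \cite{Friedmann}. In units $G=c=1$ its scale factor obeys
\begin{equation}
a\dot a^{2}=A-h(a),\qquad h(x)=x-\frac{\Lambda x^{3}}{3},
\label{fried}
\end{equation}
with $A>0$ constant. For $\Lambda\ge0$ and $9\Lambda A^{2}<4$ the motion turns at the smallest positive root $x_{0}$ of $h(x)=A$. One cycle lasts for the world period
\begin{equation}
T_{\rm F}=2\int_{0}^{x_{0}}\sqrt{\frac{x}{A-x+\Lambda x^{3}/3}}\;dx ,
\label{TF}
\end{equation}
which equals $\pi A$ when $\Lambda=0$.

Kaewkhao and Channuie \cite{KC} applied Ehrenfest's adiabatic principle \cite{Ehrenfest} to a homogeneous universe of stiff matter. They obtained $15.8$ Gyr, compared it with $15.7$ Gyr from Eq.~(\ref{TF}), and suggested scalar fields as the next step. This agreement is not an identity. Their action integral $\int a^{-4}dt$, with $a\propto t^{1/3}$, diverges at $t=0$. The exact stiff cycle lasts $2a_{\max}\int_{0}^{1}x^{2}(1-x^{4})^{-1/2}dx\approx1.20\,a_{\max}$, against $\pi a_{\max}$ for dust.

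Rigorous lifetime bounds for inhomogeneous universes come from work on the recollapse conjecture \cite{BGT}. In spherical symmetry, let $r$ be the area radius, $m$ the Misner--Sharp mass \cite{MS} and $\Sigma$ a Cauchy surface. Assuming the dominant energy condition and non-negative pressures, Burnett proved the bound $\pi(\max_{\Sigma}2m)^{3/2}(\min_{\Sigma}r)^{-1/2}$ on $S^{1}\times S^{2}$ \cite{B91}, and later $10\max_{\Sigma}(2m)$ on $S^{3}$ as well \cite{B95}. For matter whose radial pressure equals its energy density, such as stiff fluids and massless scalar fields, he obtained $6\max_{\Sigma}(2m)$, with a slight refinement to $5.9$ \cite{B94}. We know of no better published bound for this class.

Here we lower the constant to $\pi$. We also admit vacuum energy and scalar potentials, and the bound is then exactly Eq.~(\ref{TF}). We first recall how Friedmann's constant $A$ becomes a monotone function on spacetime. We next assign a turning radius to each event on a worldline. An adiabatic treatment would freeze this radius, whereas we derive an exact inequality for its drift. Integrating the inequality gives the world period.

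{\bf Friedmann's constant revisited}: We consider smooth, globally hyperbolic, spherically symmetric spacetimes with Cauchy surfaces $S^{3}$ or $S^{1}\times S^{2}$. In the first case $r$ vanishes on two timelike axes. Away from them
\begin{equation}
ds^{2}=-\Omega^{2}du\,dv+r^{2}d\omega^{2},
\end{equation}
where $u,v$ increase to the future and $d\omega^{2}$ is the metric of the unit sphere. Let $T_{ab}=G_{ab}/8\pi$ be the total stress tensor, vacuum energy included, and put
\begin{equation}
\lambda=16\pi T_{uv}/\Omega^{2}=4\pi(\rho-p_{r}).
\end{equation}
The radial Einstein equations are
\begin{align}
\partial_{u}(r_{u}/\Omega^{2})&=-4\pi rT_{uu}/\Omega^{2},\label{ray}\\
\partial_{u}(rr_{v})&=-\tfrac14\Omega^{2}(1-\lambda r^{2}),\label{wave}
\end{align}
together with their images under $u\leftrightarrow v$. Our only assumption on the matter is that, for some constant $\Lambda\ge0$,
\begin{equation}
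T_{uu}\ge0,\qquad T_{vv}\ge0,\qquad 0\le\lambda\le\Lambda .
\label{matter}
\end{equation}
Stiff fluids, radial null dusts and massless scalar fields have $\lambda=0$. A scalar potential $V$ adds $8\pi V$ to $\lambda$, and a cosmological constant adds its own value. Mixtures of these are therefore covered when $V$ is bounded and the vacuum contributions are non-negative. For $\Lambda=0$, Eq.~(\ref{matter}) contains the whole class of Ref.~\cite{B94}.

Define
\begin{equation}
2m=r\Big(1+\frac{4r_{u}r_{v}}{\Omega^{2}}\Big),\qquad \cA=2m-\frac{\Lambda r^{3}}{3}.
\end{equation}
Both functions tend to zero at an axis. On the equator of Friedmann's model $\cA$ is the constant $A$. In general, Eqs.~(\ref{ray}) and (\ref{wave}) give
\begin{align}
\partial_{u}(2m)&=\lambda r^{2}r_{u}-16\pi r^{2}T_{uu}r_{v}/\Omega^{2},\label{dm}\\
\partial_{u}\cA&=-(\Lambda-\lambda)r^{2}r_{u}-16\pi r^{2}T_{uu}r_{v}/\Omega^{2},\label{dA}
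\end{align}
and likewise with $u\leftrightarrow v$. Thus, toward the future, $\cA$ is non-decreasing where $r_{u},r_{v}\le0$ and non-increasing where $r_{u},r_{v}\ge0$.

Fix a smooth spacelike Cauchy surface $\Sigma$ and set $A=\max_{\Sigma}\cA$. We assume
\begin{equation}
\Lambda r^{2}\le1\ \text{ on }\Sigma,\qquad 9\Lambda A^{2}<4 .
\label{data}
\end{equation}
Both conditions are automatic for $\Lambda=0$. We use a Cauchy temporal function $t$ with $\Sigma=\{t=0\}$, which exists by Ref.~\cite{BS}. Three preliminary facts are needed. For $\Lambda=0$ they are essentially Theorem 2 and Lemma B of Ref.~\cite{B94}.

(i) {\it The mass $m$ is non-negative.} Suppose $m<0$ at some point. Then $r_{u}r_{v}<0$ there, say $r_{u}<0<r_{v}$. Averaging $t$ over $SO(3)$ gives a symmetric spacelike Cauchy surface through the point. Move along it radially, with $u$ increasing and $v$ decreasing. By Eq.~(\ref{dm}) and its counterpart, $m$ does not increase. Hence $|\nabla r|>1$ throughout, the signs of $r_{u},r_{v}$ persist, and $r$ falls at least at unit rate. We reach an axis with $m$ bounded away from zero, a contradiction.

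(ii) {\it On a future-directed radial timelike curve with $r>0$ and $\Lambda r^{2}<1$, each of $r_{u},r_{v}$ vanishes at most once, passing from positive to negative.} Indeed, at a zero of $r_{u}$, Eqs.~(\ref{ray}) and (\ref{wave}) give $r_{uu}\le0$ and $r_{uv}<0$. So $r_{u}$ is strictly decreasing along the curve there. The same holds for $r_{v}$.

(iii) {\it We have $r\le x_{0}$ everywhere, and $\Lambda x_{0}^{2}<1$.} The function $h$ increases on $[0,\Lambda^{-1/2}]$ up to $2/(3\sqrt{\Lambda})>A$, with the obvious meaning for $\Lambda=0$. At a maximum of $r$ on $\Sigma$ the gradient of $r$ is timelike or zero, so $0<h(r)\le\cA\le A$. Hence $x_{0}$ exists, $\Lambda x_{0}^{2}<1$, and $r\le x_{0}$ on $\Sigma$.

Suppose $r>x_{0}$ somewhere to the future of $\Sigma$. Choose a slab $0\le t\le t_{1}$ on which $x_{0}<\max r<\Lambda^{-1/2}$. For small $\eta>0$, the function $r-\eta t$ attains its maximum over the slab at a point with $t>0$ and $r>x_{0}$. There $dr$ is a positive multiple of $dt$, so $r_{u},r_{v}>0$ and $\cA>h(r)>A$. Follow a radial timelike curve from this point into the past. By (ii), $r_{u}$ and $r_{v}$ stay positive, so $\cA$ stays above its value at the starting point. The curve must reach $\Sigma$ or an axis, and both are impossible. The past of $\Sigma$ is treated by time reversal.

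{\bf The turning radius and its drift}: A small deformation moves a compact timelike segment off the axes and changes its length arbitrarily little. Discarding the angular motion does not shorten it. It is therefore enough to bound the length $L$ of a smooth radial timelike curve with $r>0$. Dots now denote derivatives with respect to its proper time $\tau\in[0,L]$.

The coordinates $u,v$ can be chosen globally. Take a component of the totally geodesic surface fixed by the rotations about one direction, and pass to its universal cover. This is a two-dimensional globally hyperbolic spacetime with non-compact Cauchy surfaces. It is conformal to an open subset of the Minkowski plane having a coordinate axis as a Cauchy surface \cite{Kim}. Such a set contains the rectangle $[u(0),u(L)]\times[v(0),v(L)]$ spanned by our curve. In the $S^{3}$ case the symmetry axes cut the cover into strips. We keep the strip containing the curve and set $r=0$ outside it. Then $r$ is Lipschitz on the rectangle and smooth where it is positive, and every null line meets $\{r>0\}$ in an interval.

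Along the curve $\Omega^{2}\dot u\dot v=1$. Put $\alpha=-2r_{u}\dot u$ and $\beta=-2r_{v}\dot v$, so that
\begin{equation}
\dot r=-\frac{\alpha+\beta}{2},\qquad
\alpha\beta=\frac{\cA-h(r)}{r}\ge-1 .
\label{ab}
\end{equation}
The inequality is (i). By (ii) there are times $0\le\tau_{-}\le\tau_{+}\le L$ which divide the curve into three stages, some possibly empty. After exchanging $u$ and $v$ if necessary, they are
\begin{align*}
&\alpha<0,\ \beta<0&&\text{on }(0,\tau_{-})&&\text{(expansion)},\\
&\alpha>0,\ \beta<0&&\text{on }(\tau_{-},\tau_{+})&&\text{(middle stage)},\\
&\alpha>0,\ \beta>0&&\text{on }(\tau_{+},L)&&\text{(collapse)}.
\end{align*}
We write $r_{\pm}=r(\tau_{\pm})$.

Define the {\it turning radius} as the largest radius on the light ray $v=\text{const}$ through the observer:
\begin{equation}
\sigma(\tau)=\max_{u(0)\le u'\le u(L)}r\big(u',v(\tau)\big).
\end{equation}
It is Lipschitz, and $r\le\sigma\le x_{0}$. We claim that, almost everywhere on $(\tau_{-},L)$,
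\begin{equation}
2\sigma\dot\sigma\ \ge\ \frac{h(\sigma)-h(r)}{\alpha}-r\beta=\frac{h(\sigma)-\cA}{\alpha}.
\label{drift}
\end{equation}
The right side vanishes when the observer's $\cA$ is that of a Friedmann orbit turning at $\sigma$. This inequality takes the place of adiabatic invariance.

To prove it, let $q=-r_{u}/\Omega^{2}>0$ be evaluated at the observer's position $(u,v)$. By Eq.~(\ref{ray}), $-r_{u}/\Omega^{2}$ is non-decreasing along the ray. Hence $\sigma>r$, the maximum is attained at some $u_{*}<u$, and $\Omega^{2}\ge-r_{u}/q$ on $[u_{*},u]$. Since $\sigma(v')\ge r(u_{*},v')$ with equality at $v'=v$, we have $d\sigma/dv=r_{v}(u_{*},v)$ wherever $\sigma$ is differentiable. Integrating Eq.~(\ref{wave}), and using $1-\lambda r^{2}\ge h'(r)>0$, we find
\begin{equation}
\sigma\frac{d\sigma}{dv}-rr_{v}\ge\frac14\int_{u_{*}}^{u}\Omega^{2}h'(r)\,du'
\ge\frac{h(\sigma)-h(r)}{4q}.
\end{equation}
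Multiplication by $2\dot v$ gives Eq.~(\ref{drift}), because $\dot v/(2q)=1/\alpha$.

We integrate Eq.~(\ref{drift}) with the help of two integrals over the Friedmann orbit that turns at $\sigma$:
\begin{align}
F(\sigma,r)&=\int_{0}^{r}\sqrt{\frac{x}{h(\sigma)-h(x)}}\;dx,\\
S(\sigma,r)&=\frac12\int_{r}^{\sigma}\sqrt{\frac{\sigma}{h(\sigma)-h(x)}}\;dx .
\end{align}
The half period is $P(\sigma)=F(\sigma,\sigma)$, so $T_{\rm F}=2P(x_{0})$. For $\Lambda=0$ one has $S=\sqrt{\sigma(\sigma-r)}$ and $P=\pi\sigma/2$.

Substituting $x=\sigma(1-z^{2})$ gives $h(\sigma)-h(x)=\sigma z^{2}K$, where
\begin{equation}
K(\sigma,z)=1-\frac{\Lambda\sigma^{2}}{3}\big[1+(1-z^{2})+(1-z^{2})^{2}\big].
\end{equation}
This function lies in $(0,1]$, is non-decreasing in $z$, and satisfies $\partial_{\sigma}(\sigma K^{-1/2})=K^{-3/2}$. Put
\begin{equation}
y=\sqrt{1-r/\sigma},\quad k=K(\sigma,y),\quad X=\frac{1}{2y\sqrt{k}}.
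\end{equation}
Then $S=\sigma\int_{0}^{y}K^{-1/2}dz$ and $\partial_{r}S=-X$, while
\begin{align}
\partial_{\sigma}S&=(1-y^{2})X+\int_{0}^{y}K^{-3/2}dz\nonumber\\
&\ge\Big(1-y^{2}+\frac{2y^{2}}{k}\Big)X\ \ge\ (1+y^{2})X .
\label{Ssig}
\end{align}
Similarly $P=\sigma\int_{0}^{1}2\sqrt{1-z^{2}}\,K^{-1/2}dz$, whence
\begin{equation}
P'=\int_{0}^{1}\frac{2\sqrt{1-z^{2}}}{K^{3/2}}\,dz\ge\frac{\pi}{2}\int_{0}^{1}\frac{dz}{K^{3/2}}
=\frac{\pi}{2}\,\partial_{\sigma}S(\sigma,0).
\end{equation}
We used Chebyshev's integral inequality for the non-increasing functions $\sqrt{1-z^{2}}$ and $K^{-3/2}$. Therefore
\begin{equation}
D(\sigma)=P(\sigma)-S(\sigma,0)
\end{equation}
is non-negative and increasing. In this notation Eq.~(\ref{drift}) reads
\begin{equation}
2\dot\sigma\ge\frac{y^{2}k}{\alpha}-(1-y^{2})\beta .
\label{drift2}
\end{equation}
The functions differentiated below are locally Lipschitz inside each stage and continuous at its ends. Inequalities that hold almost everywhere may thus be integrated.

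{\it The middle stage.} Here $\xi=-\alpha\beta$ lies in $(0,1]$, and $\dot\sigma\ge0$ by Eq.~(\ref{drift2}). Equations (\ref{ab}), (\ref{Ssig}) and (\ref{drift2}) give
\begin{gather}
2\dot S\ge X\alpha+X\,C(\xi)/\alpha,\\
C(\xi)=\Big(1-y^{2}+\frac{2y^{2}}{k}\Big)\big[y^{2}k+(1-y^{2})\xi\big]-\xi .\nonumber
\end{gather}
The function $C$ is affine in $\xi$. Clearly $C(0)\ge y^{2}k$, and
\begin{equation}
C(1)-y^{2}k=y^{2}(1-k)\Big[1+(1-y^{2})\frac{2-k}{k}\Big]\ge0 .
\end{equation}
Hence $C\ge y^{2}k=1/(4X^{2})$ and $2\dot S\ge X\alpha+1/(4X\alpha)\ge1$. Writing $S_{+}=S(\sigma(\tau_{+}),r_{+})$ and using $S\ge0$, we obtain
\begin{equation}
\tfrac12(\tau_{+}-\tau_{-})\le S_{+}.
\label{mid}
\end{equation}

{\it The collapse.} A long middle stage makes $S_{+}$ large. We now show that the collapse is then shortened by the same amount:
\begin{equation}
L-\tau_{+}\le S(x_{0},0)+D(r_{+})-S_{+}.
\label{col}
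\end{equation}
For $\tau_{+}=L$ this follows from $S_{+}\le S(x_{0},0)$. Otherwise $r$ decreases strictly on $(\tau_{+},L)$. By Eqs.~(\ref{dA}) and (\ref{ab}), $\cA$ is non-decreasing there and $\cA\ge h(r_{+})$.

We may take $\sigma$ to be non-decreasing during this stage. By Eq.~(\ref{drift}) it is so until the first time at which $\cA\ge h(\sigma)$. From that time on we replace it by its value at that time. Since $\cA$ does not decrease, the modified function still obeys Eq.~(\ref{drift}). It has the same value at $\tau_{+}$, and $r_{+}\le\sigma\le x_{0}$.

Consider
\begin{equation}
\Phi=S(\sigma,r)-S(r_{+},r)-F(r_{+},r).
\end{equation}
Let $y_{0},k_{0},X_{0}$ be the values of $y,k,X$ with $\sigma$ replaced by $r_{+}$, and set
\begin{equation}
n=\sqrt{\frac{r}{r_{+}}},\qquad \kappa=\frac{X}{X_{0}},\qquad s=\frac{1}{2nX_{0}}.
\end{equation}
We have $n^{2}=1-y_{0}^{2}$, $y\ge y_{0}$ and $k\le k_{0}$. The last holds because $k=1-\Lambda(\sigma^{2}+\sigma r+r^{2})/3$. It follows that
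\begin{equation}
\kappa\ge y_{0}/y,\qquad \alpha\beta\ge\frac{h(r_{+})-h(r)}{r}=s^{2}.
\label{kap}
\end{equation}
Since $\partial_{r}F(r_{+},r)=2nX_{0}$,
\begin{equation}
U\equiv-\partial_{r}\Phi=X_{0}(2n-1+\kappa).
\end{equation}
As $\dot\sigma\ge0$, we may use the last bound in Eq.~(\ref{Ssig}) together with Eq.~(\ref{drift2}):
\begin{equation}
2\dot\Phi\ge U\alpha+\big[U-(1-y^{4})X\big]\beta+\frac{(1+y^{2})Xy^{2}k}{\alpha}.
\end{equation}
The coefficient of $\beta$ is positive, because
\begin{align}
X_{0}(2n-1+\kappa y^{4})&\ge X_{0}(2n-1+y_{0}^{4})\nonumber\\
&=X_{0}\big[2n(1-n)+n^{4}\big]>0 .
\end{align}
In particular $U>0$ whenever $0<r<r_{+}\le\sigma$. Inserting $\beta\ge s^{2}/\alpha$ gives
\begin{equation}
2\dot\Phi\ge U\alpha+\frac{W}{\alpha},\qquad W=s^{2}U+(1+y^{2})XE,
\end{equation}
where
\begin{equation}
E=y^{2}k-(1-y^{2})s^{2}=\frac{h(\sigma)-h(r_{+})}{\sigma}\ge0 .
\end{equation}
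So $\dot\Phi\ge\sqrt{UW}$, and we claim that $UW\ge1$.

Write $sU=1-\delta$ with $\delta=(1-\kappa)/(2n)$. If $\kappa\ge1$, then $UW\ge(sU)^{2}\ge1$. Now let $\kappa<1$. Equation (\ref{kap}) gives $n^{2}\ge1-\kappa^{2}\ge(1-\kappa)^{2}$, so $0<\delta\le\frac12$. It also gives
\begin{align}
4n^{2}X^{2}E&=n^{2}-(1-y^{2})\kappa^{2}\nonumber\\
&=1-\kappa^{2}+\kappa^{2}y^{2}-y_{0}^{2}\ \ge\ 1-\kappa^{2}.
\end{align}
With $X=\kappa/(2ns)$ this becomes $XE\ge s\delta(1+1/\kappa)$. Therefore
\begin{equation}
UW\ge(1-\delta)^{2}+\delta(1-\delta)(1+y^{2})\Big(1+\frac1\kappa\Big).
\end{equation}
The right side is at least $1$ precisely when
\begin{equation}
y^{2}+\frac{1+y^{2}}{\kappa}\ge\frac{1}{1-\delta}.
\label{last}
\end{equation}
If $n\ge\frac12$, then $1-\delta\ge\kappa$ and Eq.~(\ref{last}) holds. If $n<\frac12$, then $y^{2}\ge y_{0}^{2}>\frac34$, so the left side exceeds $2$ while the right side is at most $2$. This proves $\dot\Phi\ge1$.

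At $\tau_{+}$ we have $\Phi=S_{+}-P(r_{+})$. At $\tau=L$ we use that $\Phi$ decreases with $r$ and increases with $\sigma$, which gives $\Phi\le S(x_{0},0)-S(r_{+},0)$. The difference of these two values bounds $L-\tau_{+}$, and this is Eq.~(\ref{col}).

{\bf Joining the stages into one world period}: In the sum of Eqs.~(\ref{mid}) and (\ref{col}) the unknown $S_{+}$ cancels:
\begin{equation}
L-\tfrac12(\tau_{-}+\tau_{+})\le S(x_{0},0)+D(r_{+}).
\end{equation}
Our hypotheses are invariant under time reversal, which exchanges expansion and collapse. Hence also
\begin{equation}
\tfrac12(\tau_{-}+\tau_{+})\le S(x_{0},0)+D(r_{-}).
\end{equation}
Adding these, and recalling that $D$ increases and $r_{\pm}\le x_{0}$, we arrive at
\begin{equation}
L\le2S(x_{0},0)+D(r_{-})+D(r_{+})\le2P(x_{0}).
\label{final}
\end{equation}
We have proved the following.

\medskip
\noindent{\bf Theorem.} {\it Let a smooth, spherically symmetric, globally hyperbolic spacetime with Cauchy surfaces $S^{3}$ or $S^{1}\times S^{2}$ satisfy Eq.~(\ref{matter}). Let $\Sigma$ be a smooth spacelike Cauchy surface satisfying Eq.~(\ref{data}), with $A=\max_{\Sigma}(2m-\Lambda r^{3}/3)$. Then every timelike curve has length}
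\begin{equation}
L\le2\int_{0}^{x_{0}}\sqrt{\frac{x}{A-x+\Lambda x^{3}/3}}\;dx=T_{\rm F}.
\end{equation}
{\it In particular, $L\le\pi\max_{\Sigma}(2m)$ when $\Lambda=0$.}
\medskip

For $\Lambda=0$, Eq.~(\ref{final}) gives the finer estimate
\begin{equation}
L\le2A+\Big(\frac{\pi}{2}-1\Big)(r_{-}+r_{+})
\end{equation}
for radial curves. As $r_{\pm}\to0$ it reduces to the bound $2A$ found for the axes in Ref.~\cite{B94}. A lifetime near $\pi A$ requires both $r_{-}$ and $r_{+}$ to be near the largest allowed radius.

{\it The bound is optimal for every $\Lambda\ge0$ and $A>0$ with $9\Lambda A^{2}<4$.} For an integer $N\ge1$ put
\begin{gather}
\cA_{N}(r)=A+\frac{x_{0}h'(x_{0})}{N}\Big[1-\Big(\frac{r}{x_{0}}\Big)^{N}\Big],\\
f(r)=\frac{\cA_{N}(r)-h(r)}{r}.\nonumber
\end{gather}
Then $f>0$ on $(0,x_{0})$, $f(x_{0})=0$ and $f'(x_{0})=-2h'(x_{0})/x_{0}$. Let $r(t)$ solve $\ddot r=f'(r)/2$ with $r(0)=x_{0}$ and $\dot r(0)=0$, so that $\dot r^{2}=f$. On the interval where $r>0$, consider the Kantowski--Sachs metric
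\begin{gather}
ds^{2}=-dt^{2}+b(t)^{2}d\chi^{2}+r(t)^{2}d\omega^{2},\\
\frac{\dot b}{b}=-\frac{h'(r)+\dot r^{2}+r\ddot r}{r\dot r},\qquad b(0)=1,\nonumber
\end{gather}
with $\chi$ periodic. The denominator vanishes only at $t=0$, to first order, and the numerator vanishes there too. So $b$ is smooth and positive.

The equation for $b$ says $d(br\dot r)/dt=-h'(r)b$, which is Eq.~(\ref{wave}) with $\lambda=\Lambda$. The mass function is $\cA=\cA_{N}(r)$. In the null coordinates $\int dt/b\mp\chi$ we have $r_{u}=r_{v}$, and Eq.~(\ref{dA}) yields
\begin{equation}
T_{uu}=T_{vv}=-\frac{\Omega^{2}\cA_{N}'(r)}{16\pi r^{2}}\ge0 .
\end{equation}
Thus the theorem applies, with $\max_{\Sigma}\cA=A$ on $\Sigma=\{t=0\}$. Comoving observers live for $2\int_{0}^{x_{0}}f^{-1/2}dr$. Since $\cA_{N}$ decreases to $A$ as $N\to\infty$, this lifetime tends to $T_{\rm F}$ by monotone convergence.

Neither condition in Eq.~(\ref{data}) can be dropped. De Sitter space has $\cA\equiv0$ and violates only the first. The Nariai space has $\Lambda r^{2}=1$ and $9\Lambda A^{2}=4$, and violates only the second. Both are eternal.

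The optimizing family needs a large tangential tension near $t=0$. For $\Lambda=0$ one finds $p_{\perp}/\rho=(3-N)/4$ there, so the dominant energy condition fails for large $N$. We therefore do not claim that $\pi$ is optimal for a pure stiff fluid or a single massless field $\phi$.

For the massless field, however, the constant cannot be lowered much. Let $r_{c}\approx1.278$ solve $(r_{c}-1)e^{r_{c}}=1$. Take time-symmetric metric data with $\phi=0$. The only non-trivial constraint is $dm/dr=2\pi r^{2}\dot\phi^{2}$, where $\dot\phi$ is the normal derivative of the field. Start from a throat with $r=2m=1$. Choose $\dot\phi(r)$ smooth, zero for $r\le r_{c}$, and then increasing fast enough that $r-2m$ returns to zero at $r_{c}+\epsilon$. Reflection at this radius and at the throat gives smooth data on $S^{1}\times S^{2}$ with $A=r_{c}+\epsilon$. The development contains the Kruskal square $|\mathsf U|,|\mathsf V|<1$, where $\mathsf{UV}=(1-r)e^{r}$, and its diagonal $\mathsf U=\mathsf V$ has length $\pi$. The best constant for one massless field thus lies between $\pi/r_{c}>2.45$ and $\pi$.

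Finally, Ref.~\cite{KC} evaluates Friedmann's formula at $A=4GM/(3\pi c^{2})$ with $M=1.5\times10^{53}$ kg, which gives $15.7$ Gyr. By the theorem, this number is a ceiling on the lifetime of every spherically symmetric closed universe of stiff matter with that value of $A$, however inhomogeneous.

{\bf Conclusion}: We have replaced the adiabatic estimate of the world period by a proved inequality. The drift law for the turning radius shows that time gained in the middle stage is lost during expansion and collapse. As a result, Friedmann's formula bounds the lifetime of spherically symmetric closed universes with stiff matter, scalar fields of bounded non-negative potential, and vacuum energy. For $\Lambda=0$ the constant falls from $6$ to $\pi$, and the bound is optimal under the radial conditions (\ref{matter}). The exact constant under the full dominant energy condition remains undetermined. Our argument also does not cover unbounded potentials or departures from spherical symmetry.

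\end{document}
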